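\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{constr}{Construction}
\newtheorem{note}{Remark}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{On the Packet Size of \\ Rate-Optimal Streaming Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A streaming code protects a sequence of packets against erasures and delivers every message within a deadline $\tau$. On the sliding-window channel with either $a$ arbitrary erasures or a burst of $b$ erasures per window, the optimal rate is $k/n$, where $k=\tau+1-a$ and $n=k+b$. The best known codes that attain this rate for all parameters use packets of at least $2n\log_2\tau$ bits. We study the smallest \emph{packet size} at which the optimal rate is possible. Let $g=\gcd(k,b)$. We first show that, over a field of quadratic size, the minimum number of symbols per packet is $n/g$ for all parameters. Our main construction attains the same number of symbols over every field $\F_q$, provided that $\tau-b\ge 22g\lceil\log_q\tau\rceil$. Hence, for all but an $O(\log^2\tau/\tau)$ fraction of the pairs $(a,b)$, the minimum packet size over all codes and alphabets is exactly $n/g$ bits, and a binary linear code attains it. This code is periodically time-varying and sends each message bit uncoded after a short wait. Whenever $b/\tau$ is bounded away from one, we determine the minimum up to an additive $O(\log\tau)$ bits. Finally, a lower bound for arbitrary codes shows that the logarithmic term cannot be removed.
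\end{abstract}

\begin{IEEEkeywords}
Streaming codes, packet erasures, sub-packetization, field size, diagonal embedding
\end{IEEEkeywords}

\section{Introduction}
Interactive applications cannot wait for the retransmission of a lost packet. Streaming codes, introduced by Martinian and Sundberg~\cite{MS04}, instead add redundancy to each packet so that the message of time $t$ can be recovered by time $t+\tau$. Badr et al.~\cite{Badr} proposed the sliding-window channel, on which every window of $\tau+1$ packets contains either at most $a$ erasures or one burst of at most $b$ erasures, where $1\le a\le b\le\tau$. They bounded the rate of an $(a,b,\tau)$ streaming code by
\begin{equation}\label{eq:rate}
R_{\mathrm{opt}}=\frac{k}{n},\qquad k\triangleq\tau+1-a,\qquad n\triangleq k+b,
\end{equation}
and this rate was attained for all parameters in~\cite{Fong,KK18}. The cost of attaining it has since been measured in two ways:
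\begin{itemize}
\item[(a)] \textit{Field size}: the order $q$ of the field over which the code is linear.
\item[(b)] \textit{Packet length}: the number $N$ of field symbols in a coded packet, which is the sub-packetization of the code.
\end{itemize}
One can be traded for the other, because a symbol of $\F_{2^j}$ is a string of $j$ bits. The quantity that combines them is the \emph{packet size} $N\log_2q$, which is also defined for nonlinear codes.

The general constructions use \emph{diagonal embedding}~\cite{MT07}: a codeword of an $[n,k]$ block code starts at every time step and contributes one symbol to each of $n$ consecutive packets. Thus $N=n$. The fields in~\cite{Fong,KK18} are exponential in $\tau$ in general. Quadratic field size was reached in~\cite{KSK,DFK}, and the explicit code of Vajha et al.~\cite{Vajha} works over $\F_{q_0^2}$ for every prime power $q_0\ge\tau$. Its packets have at least $2n\log_2\tau$ bits. Linear field size is known for several families of parameters~\cite{KK18,KSK,Simple,SDE}. Diagonal embedding cannot avoid a factor of order $\log\tau$ in general, since for $a=b$ the block code must be an MDS code of length $\tau+1$.

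Shorter packets have been obtained for special parameters. Put $g\triangleq\gcd(k,b)$. Staggered diagonal embedding~\cite{Simple,SDE} gives $N=an/g$ when $g\ge a$. For $a=1$ there are binary codes~\cite{MT07,HT}, and interleaving them as in~\cite{MS04} gives packets of $n/g$ bits. For $a\ge2$, these works leave open how small the packets of a rate-optimal code can be.

This question has a counterpart in distributed storage. The bandwidth-optimal convertible codes of Maturana and Rashmi~\cite{MR} stack $r^F$ instances of a base code, where $r^I$ and $r^F$ are the redundancies before and after conversion. Ramkumar, Kong, Sai, Vajha and Krishnan~\cite{RKSVK} showed that $r^F/\gcd(r^F,r^I)$ instances suffice once the parities are handled in groups of $\gcd(r^F,r^I)$. They also showed by a divisibility argument that, under a uniform-download assumption, no fewer will do. Diagonal embedding is likewise a stack of instances of a base code, with $n$ of them crossing every packet. We show that this stack can be thinned by the factor $g$. We then merge the remaining instances, which removes the need for a large field.

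\begin{table}[!t]
\centering
\begin{tabular}{||l|l|c|l|c||}\hline
Construction & Supported Parameters & Packet Length & Field Size & Systematic?\\ \hline
Diagonal \cite{Fong,KK18} & All & $n$ & exponential in $\tau$ & Y\\ \hline
Diagonal \cite{KSK,Vajha} & All & $n$ & $q_0^2$, $q_0\ge\tau$ & Y\\ \hline
Diagonal \cite{KK18,KSK,SDE} & Special families & $n$ & $O(\tau)$ & Y\\ \hline
Staggered \cite{Simple,SDE} & $g\ge a$ & $an/g$ & $q\ge a(k/g+1)$ & Y\\ \hline
Burst-only \cite{MS04,MT07,HT} & $a=1$ & $n/g$ & any $q$ & Y\\ \hline
\textit{Thinned diagonals} & All & $n/g$ & $q_0^2$, $q_0\ge\tau$ & Y\\ \hline
\textit{Merged diagonals} & $\tau-b\ge22g\lceil\log_q\tau\rceil$ & $n/g$ & any $q$ & N\\ \hline
\end{tabular}
\vspace{0.05in}
\caption{Rate-optimal $(a,b,\tau)$ streaming codes. The last two rows are new. They are periodically time-varying, and the other rows are time-invariant.}
\label{tab:constr}
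\end{table}

\subsection{Our Contributions}
Let $P(a,b,\tau)$ be the minimum packet size, in bits, of a rate-optimal $(a,b,\tau)$ streaming code. As in the capacity theorem of~\cite{Fong}, the encoder may be any causal map. Table~\ref{tab:constr} compares our constructions with earlier ones.
\begin{itemize}
\item[(1)] For all parameters we give a systematic code of packet length $n/g$ over a field of quadratic size. No rate-optimal linear code is shorter (Theorem~\ref{thm:thin}).
\item[(2)] We attain packet length $n/g$ over every field $\F_q$ for which $\tau-b\ge22g\lceil\log_q\tau\rceil$ (Theorem~\ref{thm:merge}). It follows that
\[
P(a,b,\tau)=\frac{\tau+1-a+b}{\gcd(\tau+1-a,\,b)}
\]
for all but an $O(\log^2\tau/\tau)$ fraction of the pairs $(a,b)$ (Corollary~\ref{cor:exact}). This improves on~\cite{Vajha} by a factor of at least $2g\log_2\tau$, and it is optimal even among nonlinear codes.
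\item[(3)] For every $b<\tau$ we show that $P(a,b,\tau)$ exceeds $n/g$ by at most $44n\lceil\log_2\tau\rceil/(\tau-b)$ (Corollary~\ref{cor:additive}). We also prove a lower bound for arbitrary codes (Theorem~\ref{thm:lower}). Together they give $P(a,b,\tau)=\Theta(n/g+\log\tau)$ in a range that includes $a=b$ at every constant rate. So the formula in (2) does not hold for all parameters.
\end{itemize}
We do not determine $P(a,b,\tau)$ exactly on the exceptional set in (2). We also make no claim about the minimum over systematic time-invariant codes.

\subsection{Notation}
We write $[i:j]$ for the set of integers from $i$ to $j$. Rows, columns and codeword positions are counted from zero, and $\mathbf H(\ell,i)$ is the entry of $\mathbf H$ in row $\ell$ and column $i$. Besides $k$, $n$ and $g$, we use
\[
\delta\triangleq b-a,\qquad m\triangleq\tau-b,\qquad\text{so that}\qquad n=\tau+1+\delta,\qquad k=m+1+\delta .
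\]
Note that $g=\gcd(k,n)$. We assume $\tau\ge2$ throughout.

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} defines streaming codes and a sparse form of diagonal embedding. Section~\ref{sec:base} supplies the block codes that we embed. The two streaming code constructions are in Section~\ref{sec:constr}. Section~\ref{sec:opt} treats the optimality of their packet size, and Section~\ref{sec:concl} lists the questions that remain.

\section{Preliminaries}\label{sec:prelim}
We first fix the model and record a divisibility constraint. We then reduce the design of short packets to a scheduling problem.

\subsection{Rate-Optimality and Packet Size}
Let $\mathcal U$ and $\mathcal X$ be finite sets with at least two elements each. At each time $t\ge0$, an encoder receives a message $u(t)\in\mathcal U$ and sends a packet $x(t)\in\mathcal X$, which is a function of $t$ and $u(0),\dots,u(t)$. A set $E$ of erased times is \emph{admissible} if its intersection with every interval of $\tau+1$ integers either has at most $a$ elements or consists of at most $b$ consecutive integers.

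\begin{defn}[Streaming Code]
The encoder is an \emph{$(a,b,\tau)$ streaming code} if, for every admissible $E$ and every $t$, the message $u(t)$ is determined by the packets $x(t')$ with $t'\in[0:t+\tau]\setminus E$. It is \emph{rate-optimal} if $\log|\mathcal U|/\log|\mathcal X|=k/n$. Its \emph{packet size} is $\log_2|\mathcal X|$.
\end{defn}

The code is \emph{linear over $\F_q$ with packet length $N$} if $\mathcal U=\F_q^K$, $\mathcal X=\F_q^N$ and the encoding maps are linear. It is \emph{systematic} if $x(t)$ contains $u(t)$.

\begin{lem}\label{lem:div}
Every rate-optimal code has $|\mathcal X|=z^{n/g}$ for an integer $z\ge2$. In particular, $P(a,b,\tau)\ge n/g$. The packet length of a rate-optimal linear code is a multiple of $n/g$.
\end{lem}
\begin{IEEEproof}
We have $|\mathcal U|^{n/g}=|\mathcal X|^{k/g}$, and $n/g$ is coprime to $k/g$. So $n/g$ divides the exponent of every prime in $|\mathcal X|$. For a linear code, use $K(n/g)=N(k/g)$ in the same way.
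\end{IEEEproof}

\subsection{Base Codes and Sparse Diagonal Embedding}
The next definition is the usual condition for diagonal embedding~\cite{Fong,KSK}, stated for vector symbols.

\begin{defn}[Base Code]\label{def:base}
A \emph{base code of width $\mu$ over $\F_q$} is an $\F_q$-linear code $\mathcal C\subseteq(\F_q^\mu)^n$, systematic in its first $k$ positions, with the following property. Let $i\in[0:k-1]$, and let $i\in D\subseteq[i:i+\tau]$, where either $|D|\le a$ or $D\subseteq[i:i+b-1]$. If $\underline c\in\mathcal C$ has $c_j=0$ for all $j\in[0:\min\{i+\tau,n-1\}]\setminus D$, then $c_i=0$.
\end{defn}

We allow the width of the embedded codeword to depend on its starting time, and to be zero. A \emph{profile} is a function $f:\Z\to\Z_{\ge0}$ of period $n$ whose sum over a period is $n/g$, such that a base code of width $f(s)$ over $\F_q$ exists whenever $f(s)>0$. For each such $s$ we start a codeword $\underline c^{(s)}$ of that base code, and we send its symbol $c^{(s)}_i$ at time $s+i$. The packet of time $t$ then has
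\[
\sum_{i=0}^{n-1}f(t-i)=n/g
\]
symbols of $\F_q$. It remains to decide where the message symbols go. A \emph{cell} of $c^{(s)}_i$, for $i\le k-1$, is one of its $f(s)$ coordinates over $\F_q$. Let $k/g$ message symbols arrive at each time $t\in\Z$, those with $t<0$ being zero.

\begin{defn}[Schedule]
A \emph{schedule} for $f$ is a bijection from message symbols to cells such that a symbol assigned to a cell of $c^{(s)}_i$ arrives at a time $t$ with
\begin{equation}\label{eq:window}
s+\min\{i,\delta\}\le t\le s+i .
\end{equation}
\end{defn}

\begin{lem}\label{lem:embed}
A profile with a schedule yields a rate-optimal linear $(a,b,\tau)$ streaming code over $\F_q$ of packet length $n/g$.
\end{lem}
\begin{IEEEproof}
The rate is $(k/g)/(n/g)=k/n$. By the upper bound in~\eqref{eq:window}, each cell is filled before it is sent, and all cells of $\underline c^{(s)}$ are filled by time $s+k-1$, before its first parity symbol is sent. So the encoder is causal. In particular, the packets of negative times are zero and need not be sent.

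Fix an admissible $E$ and a starting time $s$. We show by induction on $i\le k-1$ that $c_i^{(s)}$ is known by time
\[
s+\min\{i+\tau,n-1\}=s+\min\{i,\delta\}+\tau .
\]
This is clear if $s+i\notin E$. Otherwise $D=\{j\in[i:i+\tau]: s+j\in E\}$ is a set of the kind in Definition~\ref{def:base}. By the stated time, the decoder has $c^{(s)}_0,\dots,c^{(s)}_{i-1}$ by induction, and it has received the other positions up to $\min\{i+\tau,n-1\}$ that are outside $D$. By linearity these determine $c^{(s)}_i$. The lower bound in~\eqref{eq:window} now shows that a symbol arriving at time $t$ is known by time $t+\tau$.
\end{IEEEproof}

\begin{note}
For $i\le\delta$, condition~\eqref{eq:window} forces $t=s+i$. The $m$ positions $i>\delta$ are decoded ahead of their deadline, so they can hold symbols that have waited. Diagonal embedding leaves this slack unused. Delaying message symbols to later packets was used by Rudow and Rashmi~\cite{RR} to smooth messages of variable size. Here the messages have a fixed size, and it is the supply of cells that varies.
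\end{note}

\section{Base Codes over Extension Fields}\label{sec:base}
Base codes over $\F_{q_0^2}$ with $q_0\ge\tau$ are known~\cite{KSK,Vajha}, and they give all large even widths. Since $n/g$ may be odd, we also need cubic extensions. We therefore give a short variant that works over every proper extension. The band of zeros and the use of one element outside the subfield come from~\cite{KK18,KSK}. As in~\cite[Sec.~IV]{RKSVK}, we create zeros in a Vandermonde parity-check matrix by forming the rows of polynomials that vanish at prescribed points.

Let $\beta_0,\dots,\beta_{\tau-1}$ be distinct elements of $\F_{q_0}$. Define $b$ polynomials of degree less than $b$ by
\[
\phi_\ell(X)=\begin{cases}\displaystyle\prod_{i=\ell+1}^{\min\{\ell+b,\tau\}-1}(X-\beta_i), & \ell\in[0:\delta],\\[3mm] X^{\ell-\delta-1}, & \ell\in[\delta+1:b-1].\end{cases}
\]

\begin{lem}\label{lem:H}
There is a $b\times n$ matrix $\mathbf H_0$ over $\F_{q_0}$ with the following properties.
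\begin{itemize}
\item[(1)] $\mathbf H_0(\ell,i)=\phi_\ell(\beta_i)$ for $i\le\tau-1$. Any $b$ of these $\tau$ columns are linearly independent.
\item[(2)] For $j\in[0:\delta]$, column $\tau+j$ has a $1$ in row $j$ and vanishes outside the rows $[j:\min\{j+m,\delta\}]$.
\item[(3)] Any $b$ consecutive columns are linearly independent.
\end{itemize}
Moreover, each row $\ell\le\delta$ vanishes on the columns $[\ell+1:\ell+b-1]$ and on the columns beyond $\ell+\tau$.
\end{lem}
\begin{IEEEproof}
The last assertion follows from the roots of $\phi_\ell$ and from (2). Indeed, $\tau+j\le\ell+b-1$ means $\ell>j+m$, and $\tau+j>\ell+\tau$ means $\ell<j$.

For (1), consider the first $b$ columns. The rows $[0:\delta]$ are lower triangular with nonzero diagonal on the columns $[0:\delta]$, and they vanish on the columns $[\delta+1:b-1]$. On those columns the other $a-1$ rows form a Vandermonde matrix. So the $\phi_\ell$ are a basis of the polynomials of degree less than $b$. The first $\tau$ columns are therefore row-equivalent to a Vandermonde matrix with $b$ rows.

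We now choose the columns $\tau+j$ for $j=0,\dots,\delta$ in turn. The preceding $b-1$ columns $[m+j+1:\tau+j-1]$ are independent by induction. Hence there is a nonzero row vector $\underline\psi$, unique up to scaling, that annihilates them. We claim that $\psi_\ell\ne0$ for some $\ell\in[j:\min\{j+m,\delta\}]$.

If $j+m\le\delta$, then row $j+m$ vanishes on these $b-1$ columns. So $\underline\psi$ is supported on that row, and the claim holds. Let $j+m>\delta$, and suppose that $\psi_j=\dots=\psi_\delta=0$. On the columns $[\tau:\tau+j-1]$, the rows $[0:j-1]$ are triangular with unit diagonal and the last $a-1$ rows vanish. This forces $\psi_0=\dots=\psi_{j-1}=0$. Then $\sum_\ell\psi_\ell\phi_\ell$ has degree less than $a-1$ and vanishes at the $b-1-j\ge a-1$ points $\beta_{m+j+1},\dots,\beta_{\tau-1}$. So $\underline\psi=\underline 0$, a contradiction.

If $\psi_j\neq0$, let column $\tau+j$ be the $j$-th unit vector. Otherwise let it be the sum of the $j$-th and $\ell$-th unit vectors, with $\ell$ as in the claim. In both cases (2) holds and $\underline\psi$ does not annihilate the new column, so (3) is preserved.
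\end{IEEEproof}

\begin{constr}\label{con:base}
Let $q_0\ge\tau$, let $\F_Q$ be a proper extension of $\F_{q_0}$, and fix $\alpha\in\F_Q\setminus\F_{q_0}$. Obtain $\mathbf H$ from $\mathbf H_0$ by replacing the entry $(\ell,\ell)$ with $\alpha$ for every $\ell\in[0:\delta]$. Let $\mathcal C\subseteq\F_Q^n$ be the code with parity-check matrix $\mathbf H$.
\end{constr}

\begin{thm}\label{thm:base}
The code $\mathcal C$ of Construction~\ref{con:base} is a base code of width $1$ over $\F_Q$.
\end{thm}
\begin{IEEEproof}
The columns beyond $\delta$ are those of $\mathbf H_0$, and $k>\delta$. So the last $b$ columns are independent and $\mathcal C$ is systematic. Let $i$, $D$ and $\underline c$ be as in Definition~\ref{def:base}. If $i>\delta$, then $i+\tau\ge n-1$, and the whole codeword is supported on $D$.

Suppose that $D\subseteq[i:i+b-1]$. If $i>\delta$, then $\underline c=\underline 0$ by Lemma~\ref{lem:H}(3). If $i\le\delta$, then row $i$ vanishes on $D\setminus\{i\}$ and beyond $i+\tau$, so it gives $\alpha c_i=0$.

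Suppose that $|D|\le a$. The last $a-1$ rows of $\mathbf H$ are a Vandermonde matrix on the columns $[0:\tau-1]$ and vanish elsewhere. If $|D\cap[0:\tau-1]|\le a-1$, they give $c_0=\dots=c_{\tau-1}=0$, which suffices because $i\le\tau-1$. So assume that $D\subseteq[i:\tau-1]$ and $|D|=a$. If $i>\delta$, then $\underline c=\underline 0$ by Lemma~\ref{lem:H}(1). Let $i\le\delta$. On the columns $D$, the kernel of the last $a-1$ rows is spanned by one vector $\underline z$ over $\F_{q_0}$ with $z_i=1$. Hence $c_j=c_iz_j$ for $j\in D$, and row $i$ gives
\[
c_i\Big(\alpha+\sum_{j\in D\setminus\{i\}}\mathbf H_0(i,j)z_j\Big)=0 .
\]
The sum lies in $\F_{q_0}$ and $\alpha$ does not, so $c_i=0$.
\end{IEEEproof}

\begin{cor}\label{cor:width}
Let $q$ be a prime power and $r=\lceil\log_q\tau\rceil$. There are base codes over $\F_q$ of width $2r$ and of every width $\mu\ge5r+2$.
\end{cor}
\begin{IEEEproof}
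For $x,y\ge r$, the extensions $\F_{q^{2x}}/\F_{q^x}$ and $\F_{q^{3y}}/\F_{q^y}$ give widths $2x$ and $3y$. Placing two base codes side by side adds their widths. Given $\mu\ge5r+2$, choose $y\in\{r,r+1\}$ with the same parity as $\mu$. Then $x=(\mu-3y)/2$ is an integer that is at least $r-1/2$, so $x\ge r$.
\end{IEEEproof}

\section{Constructions with Minimum Packet Length}\label{sec:constr}
We begin with large fields, where no message symbol has to wait, and then pass to arbitrary fields.

\subsection{Thinned Diagonals: All Parameters}
The following construction is the analogue of the reduction in~\cite[Sec.~V]{RKSVK}. It keeps one diagonal out of every $g$.

\begin{constr}\label{con:thin}
Let $q=q_0^2$ with $q_0\ge\tau$ a prime power. Set $f(s)=1$ if $g\mid s$, and $f(s)=0$ otherwise. Assign the message symbols of time $t$ to the cells that are sent at time $t$.
\end{constr}

\begin{thm}\label{thm:thin}
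For all $(a,b,\tau)$, Construction~\ref{con:thin} gives a systematic rate-optimal streaming code over $\F_{q_0^2}$ of packet length $n/g$. No rate-optimal linear code over any field has smaller packet length.
\end{thm}
\begin{IEEEproof}
Since $g\mid n$, the function $f$ is a profile by Theorem~\ref{thm:base}. Since $g\mid k$, exactly $\sum_{i=0}^{k-1}f(t-i)=k/g$ cells are sent at every time $t$. So the assignment is a schedule, with $t=s+i$ in~\eqref{eq:window}. Apply Lemmas~\ref{lem:embed} and~\ref{lem:div}.
\end{IEEEproof}

\subsection{Merged Diagonals: Arbitrary Fields}
Over a small field, a base code of width $1$ need not exist. We therefore cut time into frames and merge the diagonals of Construction~\ref{con:thin} that start in one frame into a single wide codeword. The packet length does not change. The number of cells per packet now fluctuates, and a queue has to absorb the fluctuation. We illustrate this before giving the general construction.

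\begin{example}\label{ex:small}
Let $(a,b,\tau)=(4,4,8)$, so that $k=5$, $n=9$, $g=1$ and $\delta=0$. A $[9,5]$ doubly-extended Reed--Solomon code over $\F_8$ is a base code of width $3$ over $\F_2$. Its diagonal embedding has packets of $27$ bits. Instead, start a codeword only at the multiples $s$ of $3$, and write the $5$-bit messages into it as follows:
\[
\begin{array}{|c|c|c|c|c|}\hline
c^{(s)}_0 & c^{(s)}_1 & c^{(s)}_2 & c^{(s)}_3 & c^{(s)}_4\\ \hline
u_{0,1,2}(s) & u_{0,1,2}(s+1) & u_{0,1,2}(s+2) & u_{3,4}(s+2),\ u_3(s+3) & u_4(s+3),\ u_{3,4}(s+4)\\ \hline
\end{array}
\]
The subscripts of $u$ list bit positions. Each message bit is used once and~\eqref{eq:window} holds. This is a rate-optimal binary code with packets of $9$ bits, and Lemma~\ref{lem:div} shows that $P(4,4,8)=9$.
\end{example}

\begin{constr}\label{con:merge}
Let $q$ be a prime power, let $r=\lceil\log_q\tau\rceil$, and assume that $m\ge22gr$.
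\begin{itemize}
\item[(1)] \textit{Frames.} Since $n/g\ge22r$, we can write $n/g=2rJ+\mu^*$ with $J\ge0$ and $\mu^*\in[5r+2:7r+1]$. Note that $\mu^*\le8r$. Split $[0:n-1]$ into $J$ \emph{regular frames} of length $2rg$ and one \emph{long frame} of length $\mu^*g$, and repeat this with period $n$.
\item[(2)] \textit{Profile.} At the first time $s$ of a frame, let $f(s)$ be the length of the frame divided by $g$. Let $f$ be zero elsewhere. This is a profile by Corollary~\ref{cor:width}.
\item[(3)] \textit{Schedule.} Put $h=6gr$. A cell of $c^{(s)}_i$ is \emph{direct} if $i<\delta+h$, and \emph{queued} otherwise. At each time, the arriving symbols first fill the direct cells of the current packet. The other arriving symbols join a first-in first-out queue, and the head of the queue fills the queued cells of the current packet.
\end{itemize}
\end{constr}

We must show that the queue can be run without ever falling short, and without any symbol waiting more than $h$ steps. If $t$ lies in the frame that starts at $s$, define
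\[
\sigma(t)\triangleq f(s)-\frac{t-s+1}{g},\qquad S(t)\triangleq\sum_{i=0}^{k-1}\sigma(t-i).
\]
The function $\sigma$ vanishes at the last time of each frame. Therefore, for all $t$,
\begin{equation}\label{eq:sigma}
\sigma(t)-\sigma(t-1)=f(t)-\frac1g,\qquad 0\le\sigma(t)\le8r .
\end{equation}
The point of the next lemma is that its bound does not grow with $k$.

\begin{lem}\label{lem:disc}
For all $t,t'\in\Z$ we have $|S(t)-S(t')|\le48gr^2$.
\end{lem}
\begin{IEEEproof}
The mean of $\sigma$ over a regular frame is $\bar\sigma=r-1/(2g)$, and $|\sigma-\bar\sigma|\le r$ on such a frame. Consider the sum $S(t)-k\bar\sigma$ of $\sigma-\bar\sigma$ over $k$ consecutive times.

Complete regular frames contribute zero. There are at most two incomplete regular frames, and together they contribute at most $4gr^2$ in absolute value. Since $k<n$, each residue modulo $n$ occurs at most once. So the times in long frames contribute at least $-\mu^*g\bar\sigma\ge-8gr^2$. They contribute at most the sum of $\sigma$ over one long frame, which is at most $g(\mu^*)^2/2\le32gr^2$. Hence $S(t)-k\bar\sigma$ always lies between $-12gr^2$ and $36gr^2$.
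\end{IEEEproof}

\begin{thm}\label{thm:merge}
Let $q$ be any prime power and $r=\lceil\log_q\tau\rceil$. If $\tau-b\ge22gr$, then Construction~\ref{con:merge} gives a rate-optimal linear $(a,b,\tau)$ streaming code over $\F_q$ of packet length $n/g$. Its encoder has period $n$, and every message symbol is sent uncoded at most $6gr$ steps after it arrives.
\end{thm}
\begin{IEEEproof}
Let $k_0=\delta+h$ and $k_1=k-k_0=m+1-h$, so that $k_1\ge16gr$. The numbers of direct and queued cells sent at time $t$ are
\[
d(t)=\sum_{i=0}^{k_0-1}f(t-i),\qquad o(t)=\sum_{i=k_0}^{k-1}f(t-i).
\]
By~\eqref{eq:sigma}, the sum of $f$ over any $w$ consecutive times differs from $w/g$ by at most $8r$. Thus
\begin{equation}\label{eq:do}
d(t)\le\frac{k_0}{g}+8r\le\frac kg,\qquad o(t)\ge\frac{k_1}{g}-8r\ge8r .
\end{equation}
So the arrivals at time $t$ suffice to fill the direct cells, and $k/g-d(t)$ of them join the queue.

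Define $B(t)\triangleq\max_{t'}S(t')-S(t)$, which will be the length of the queue after time $t$. By~\eqref{eq:sigma},
\[
B(t)-B(t-1)=-\sum_{i=0}^{k-1}\Big(f(t-i)-\frac1g\Big)=\frac kg-d(t)-o(t).
\]
The increments are integers and $B$ takes the value zero, so $B$ is integer-valued. Lemma~\ref{lem:disc} and~\eqref{eq:do} give
\begin{equation}\label{eq:B}
0\le B(t)\le48gr^2=8rh\le\sum_{t'=t+1}^{t+h}o(t').
\end{equation}

Define $O:\Z\to\Z$ by $O(0)=0$ and $O(t)-O(t-1)=o(t)$, and put $I(t)=O(t)+B(t)$. Then $I(t)-I(t-1)=k/g-d(t)$. Number the queued cells sent at time $t$ by the integers in $[O(t-1)+1:O(t)]$. Number the symbols that join the queue at time $t$ by the integers in $[I(t-1)+1:I(t)]$. Both $O$ and $I$ are nondecreasing and unbounded in both directions, so each numbering uses every integer exactly once. Assign each such symbol to the cell with the same number. This is the first-in first-out rule.

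If the symbol numbered $y$ arrives at time $t$, then~\eqref{eq:B} gives
\[
O(t-1)\le I(t-1)<y\le I(t)\le O(t+h).
\]
So its cell belongs to a symbol $c^{(s)}_i$ with $t\le s+i\le t+h$. The cell is queued, so $i\ge\delta+h$, and hence $t\ge s+i-h\ge s+\delta$. This is~\eqref{eq:window}. Direct cells satisfy~\eqref{eq:window} with $t=s+i$. We have found a schedule, and Lemma~\ref{lem:embed} applies. The functions $f$, $d$, $o$ and $B$ have period $n$, so the encoder has period $n$ when symbols and cells are numbered in a fixed order.
\end{IEEEproof}

\begin{note}
The code is explicit. Its encoder and decoder consist of those of the base codes together with one queue of at most $48gr^2$ symbols between time steps. We have not optimized the constant $22$, and Example~\ref{ex:small} shows that the method can work far below this threshold.
\end{note}

\section{Optimality of the Packet Size}\label{sec:opt}
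In this section, $L\triangleq\lceil\log_2\tau\rceil$.

\subsection{The Exact Minimum for Almost All Parameters}

\begin{cor}\label{cor:exact}
If $\tau-b\ge22gL$, then $P(a,b,\tau)=n/g$, and a binary linear code attains this size. For a given $\tau$, the hypothesis fails for at most $22L\tau(1+\ln\tau)$ of the $\tau(\tau+1)/2$ pairs $(a,b)$.
\end{cor}
\begin{IEEEproof}
The first statement follows from Lemma~\ref{lem:div} and Theorem~\ref{thm:merge} with $q=2$. For the second, note that $(a,b)$ is determined by $(k,b)\in[1:\tau]^2$. Fix the value of $g$. There are at most $\tau/g$ choices for $k$, and there are at most $22L$ multiples $b$ of $g$ with $\tau-22gL<b\le\tau$. Summing $22L\tau/g$ over $g\le\tau$ gives the bound.
\end{IEEEproof}

\begin{cor}\label{cor:additive}
For all parameters with $b<\tau$,
\[
\frac ng\le P(a,b,\tau)\le\frac ng+\frac{44\,nL}{\tau-b}.
\]
\end{cor}
\begin{IEEEproof}
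The lower bound is Lemma~\ref{lem:div}. If $m<22g$, Theorem~\ref{thm:thin} with $q_0=2^L$ gives packets of $2Ln/g<44nL/m$ bits. Otherwise let $r_0=\lfloor m/(22g)\rfloor\ge m/(44g)$ and $j=\lceil L/r_0\rceil$. For $q=2^j$ we have $\lceil\log_q\tau\rceil\le r_0$, so Theorem~\ref{thm:merge} applies. It gives packets of $jn/g\le n/g+44nL/m$ bits.
\end{IEEEproof}

\subsection{Necessity of the Logarithmic Term}
When $g$ is very large, $n/g$ can be a constant. We now show that packets of constant size are then impossible in general. The proof uses Plotkin's averaging argument. Because the encoder may delay information, we first use a long time horizon to find a place where many message sequences branch apart.

\begin{thm}\label{thm:lower}
Every rate-optimal $(a,b,\tau)$ streaming code, linear or not, satisfies
\[
|\mathcal X|+1\ \ge\ \frac{a^2}{2a(b-a)+8(\tau+1)} .
\]
\end{thm}
\begin{IEEEproof}
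Write $X=|\mathcal X|$, $R=k/n$, $w=\tau+1$ and $\eta=\lceil a/2\rceil$. If $\eta R\le2$, then $n/g\ge n/k\ge a/4$. Lemma~\ref{lem:div} then gives $X\ge2^{a/4}\ge a/4$, which implies the bound. So assume that $\eta R>2$, and let $p\ge0$ be the largest integer less than $w(R-2/\eta)$. Since $wR\le k$ and $k-wR=k\delta/n\le\delta$, we have
\begin{equation}\label{eq:p}
0\le k-1-p\le k-wR+\frac{2w}{\eta}\le\delta+\frac{4w}{a}.
\end{equation}
Let $\Pi=\{t\ge0:(t\bmod w)<p\}$. Every interval of $w$ nonnegative times contains exactly $p$ elements of $\Pi$.

For a large integer $Y$, consider the $X^{RY\eta}$ message sequences that are arbitrary on $[0:Y\eta-1]$ and equal to a fixed message afterwards. At most $pY\eta/w+2p$ times of $\Pi$ lie in $[0:Y\eta+\tau]$. Hence some set $\mathcal S$ of at least
\[
X^{Y\eta(R-p/w)-2p}
\]
of these sequences has the same packets at all those times. Since $\eta(R-p/w)>2$, we have $|\mathcal S|>X^{2Y}$ for large $Y$. View $\mathcal S$ as the leaves of a tree of depth $Y$, in which each level records $\eta$ consecutive messages. Some node has more than $X^2$ children. So there are a time $t\le(Y-1)\eta$ and $M>X^2$ sequences in $\mathcal S$ that agree before time $t$ and are pairwise different on $[t:t+\eta-1]$.

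Take two of these sequences, and let $j\in[t:t+\eta-1]$ be the first time at which they differ. Their packets agree before time $j$. They must differ at more than $a$ times in $[j:j+\tau]$, since otherwise erasing those times would be admissible and would leave $u(j)$ undetermined. So they agree at no more than $w-a-1=k-1$ times in this window, and $p$ of these times belong to $\Pi$. The window contains the set
\[
T=[t+\eta-1:t+\tau]\setminus\Pi ,
\]
which does not depend on the pair. Thus every pair agrees at no more than $k-1-p$ times of $T$. Also, $p\le k-1$ gives $|T|\ge\tau+2-\eta-p\ge a+2-\eta\ge a/2$.

At any one time, the $M$ packets take at most $X$ values. By convexity, the fraction of pairs that agree at this time is at least $(M/X-1)/(M-1)$. This is at least $1/(X+1)$, because $M\ge X^2$. Averaging over the pairs and using~\eqref{eq:p}, we obtain
\[
\frac{a}{2(X+1)}\le\frac{|T|}{X+1}\le k-1-p\le\delta+\frac{4w}{a},
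\]
which is the stated bound.
\end{IEEEproof}

\begin{cor}\label{cor:theta}
Fix $\varepsilon\in(0,1)$. If $\varepsilon\tau\le a\le b\le(1-\varepsilon)\tau$ and $b-a\le\tau^{1-\varepsilon}$, then
\[
P(a,b,\tau)=\Theta\big(n/g+\log\tau\big),
\]
where the implied constants depend only on $\varepsilon$.
\end{cor}
\begin{IEEEproof}
We have $n/(\tau-b)\le2/\varepsilon$, so the upper bound follows from Corollary~\ref{cor:additive}. Theorem~\ref{thm:lower} gives $|\mathcal X|+1\ge\varepsilon^2\tau^{\varepsilon}/18$. Together with Lemma~\ref{lem:div}, this gives the lower bound.
\end{IEEEproof}

\begin{note}[Optimality of the Threshold]
In the range of Corollary~\ref{cor:theta}, the equality $P(a,b,\tau)=n/g$ is possible only if $g=O(\tau/\log\tau)$. So the hypothesis of Corollary~\ref{cor:exact} is necessary there, up to a constant factor. For instance, if $a=b$ and $\tau=2a-1$, then $n/g=2$ while $|\mathcal X|+1\ge a/16$.
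\end{note}

\section{Conclusion}\label{sec:concl}
Thinning the diagonals of a streaming code by $g=\gcd(\tau+1-a,b)$ gives the minimum packet length for all parameters. Merging the remaining diagonals keeps this length over every field, outside a small set of parameters. As a result, the minimum packet size of a rate-optimal streaming code is exactly $(\tau+1-a+b)/g$ bits for almost all parameters. It is within $O(\log\tau)$ bits of this value whenever $b/\tau$ is bounded away from one, and the logarithmic term is sometimes necessary.

Three questions remain open. When $\tau-b=O(\log\tau)$, the queue has too little room, and our bounds can differ by a factor of order $\log\tau$. When $g$ and $b-a$ are both proportional to $\tau$, we do not know whether the logarithmic term is needed. Finally, we do not know whether packets of $n/g$ bits can be attained for almost all parameters by codes that are systematic and time-invariant.

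\begin{thebibliography}{99}
\bibitem{MS04} E.~Martinian and C.-E.~W. Sundberg, ``Burst erasure correction codes with low decoding delay,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~10, 2004.
\bibitem{Badr} A.~Badr, P.~Patil, A.~Khisti, W.-T. Tan, and J.~Apostolopoulos, ``Layered constructions for low-delay streaming codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~1, 2017.
\bibitem{Fong} S.~L. Fong, A.~Khisti, B.~Li, W.-T. Tan, X.~Zhu, and J.~Apostolopoulos, ``Optimal streaming codes for channels with burst and arbitrary erasures,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~7, 2019.
\bibitem{KK18} M.~N. Krishnan and P.~V. Kumar, ``Rate-optimal streaming codes for channels with burst and isolated erasures,'' in \emph{Proc. IEEE ISIT}, 2018, arXiv:1801.05919.
\bibitem{MT07} E.~Martinian and M.~Trott, ``Delay-optimal burst erasure code construction,'' in \emph{Proc. IEEE ISIT}, 2007.
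\bibitem{KSK} M.~N. Krishnan, D.~Shukla, and P.~V. Kumar, ``Rate-optimal streaming codes for channels with burst and random erasures,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~8, 2020, arXiv:1903.06210.
\bibitem{DFK} E.~Domanovitz, S.~L. Fong, and A.~Khisti, ``An explicit rate-optimal streaming code for channels with burst and arbitrary erasures,'' arXiv:1904.06212, 2019.
\bibitem{Vajha} M.~Vajha, V.~Ramkumar, M.~N. Krishnan, and P.~V. Kumar, ``Explicit rate-optimal streaming codes with smaller field size,'' arXiv:2105.04432, 2021.
\bibitem{Simple} M.~N. Krishnan, V.~Ramkumar, M.~Vajha, and P.~V. Kumar, ``Simple streaming codes for reliable, low-latency communication,'' \emph{IEEE Commun. Lett.}, vol.~24, no.~2, 2020.
\bibitem{SDE} V.~Ramkumar, M.~Vajha, M.~N. Krishnan, and P.~V. Kumar, ``Staggered diagonal embedding based linear field size streaming codes,'' in \emph{Proc. IEEE ISIT}, 2020, arXiv:2005.07113.
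\bibitem{HT} H.~D.~L. Hollmann and L.~M. G.~M. Tolhuizen, ``Optimal codes for correcting a single (wrap-around) burst of erasures,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~9, 2008.
\bibitem{MR} F.~Maturana and K.~V. Rashmi, ``Bandwidth cost of code conversions in distributed storage: Fundamental limits and optimal constructions,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, no.~8, 2023.
\bibitem{RKSVK} V.~Ramkumar, X.~Kong, G.~Y. Sai, M.~Vajha, and M.~N. Krishnan, ``On MDS convertible codes in the merge regime,'' arXiv:2508.06219, 2025.
\bibitem{RR} M.~Rudow and K.~V. Rashmi, ``Online versus offline rate in streaming codes for variable-size messages,'' arXiv:2006.03045, 2020.
\end{thebibliography}
\end{document}
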